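# The sharp stability exponent for the heat reflection coefficient in the phonon transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an interface reflection coefficient $\eta(\omega)$ from surface temperatures as the Knudsen number $\varepsilon$ tends to zero. Chen, Gamba, Li and Nair showed that one singular measurement, the ballistic echo, has sensitivity at most of order $e^{-2/(\varepsilon\ell(\omega))}$, where $\varepsilon\ell$ is the mean free path. We treat all measurements at once. The best Lipschitz constant of the nonlinear inverse problem is $\exp\big((1+o(1))/(\varepsilon\ell_{\min})\big)$, the square root of the constant given by the echo. Steady-state data attain this exponent, and no time-dependent experiment improves it. We also find the exact noise threshold at each frequency. Finally, we show that the full measurement operator is exponentially insensitive to $\eta$ if and only if the observation time is $O(\varepsilon)$.

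## 1. Setting and results

### 1.1 The model

We use the coupled model of [1], which comes from the experiments in [4]. A transducer (subscript $-$) occupies $0<x<1$, and a substrate (subscript $+$) occupies $1<x<1+L_s$. The direction cosine is $\mu\in(-1,1)$, and the frequency $\omega$ lies in an open interval $\Omega\subseteq(0,\infty)$. In each layer,

$$\varepsilon\partial_tf+\mu\nu_\pm\partial_xf=\frac{C_\omega T-f}{\varepsilon\tau_\pm},\qquad T=\frac{\iint f\,\tau_\pm^{-1}\,d\mu\,d\omega}{\iint C_\omega\tau_\pm^{-1}\,d\mu\,d\omega}.$$

The initial data and the inflow at $x=1+L_s$ vanish. The inflow at $x=0$ is $\phi(t,\mu,\omega)$. Put $\zeta=1-\eta$ and $r=\nu_-/\nu_+$. For $\mu>0$ the interface conditions are

$$f(1^-,-\mu)=\eta f(1^-,\mu)+\zeta f(1^+,-\mu),\qquad f(1^+,\mu)=(1-r\zeta)f(1^+,-\mu)+r\zeta f(1^-,\mu).$$

The measurement operator is $\Lambda_\eta\phi=T(\cdot,x=0)$.

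**Assumptions.** The function $C_\omega$ is positive, continuous and integrable. The functions $\nu_\pm(\omega)$ and $\tau_\pm(\omega)$ are continuous and lie between two positive constants. We call $\eta$ *admissible* if it is continuous and all four interface coefficients lie in $[0,1]$, that is, $0\le\zeta\le\zeta_*:=\min(1,1/r)$. Throughout, $\varepsilon\le\min(1,L_s)$.

**Notation.** Put $\ell_\pm=\nu_\pm\tau_\pm$, $\ell=\ell_-$, $\ell_{\min}=\inf\ell$, $\ell_{\max}=\sup\ell$ and $\bar\ell=\sup\ell_+$. The norm of $L^q(\Omega,C_\omega d\omega)$ is $\|\cdot\|_q$. For an admissible pair, $\xi=\eta_1-\eta_2$, and $\Delta X=X_1-X_2$ for any other quantity $X$. Constants $c,C>0$ depend only on the two materials and on parameters fixed in the statement being proved.

Let
$$\|\phi\|_*=\iint\|\phi(\cdot,\mu,\omega)\|_{L^2(0,\infty)}\,d\mu\,d\omega,\qquad \hat\phi(z)=\int_0^\infty e^{-zt/\varepsilon^2}\phi\,dt .$$
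In Section 2 we construct a bounded continuous transfer function $H_\eta$ with

$$\widehat{\Lambda_\eta\phi}(z)=\iint H_\eta(z,\mu,\omega)\,\hat\phi(z,\mu,\omega)\,d\mu\,d\omega,\qquad \operatorname{Re}z\ge0. \tag{1}$$

We measure the discrepancy between two sets of data in two ways:

$$S(\omega)=\int_0^1|\Delta H(0,\mu,\omega)|\,d\mu\quad\le\quad D(\omega)=\sup_{\operatorname{Re}z\ge0,\ 0<\mu\le1}|\Delta H(z,\mu,\omega)|.$$

The function $S$ uses only **steady data**. For example, $\|S\|_1$ is the largest difference of steady surface temperatures produced by a time-independent source with $|\phi|\le C_\omega$.

The function $D$ controls the **complete data**. By Plancherel's theorem, for all sources $\phi$ and test functions $\psi$,

$$\Big|\int_0^\infty\psi\,(\Lambda_{\eta_1}-\Lambda_{\eta_2})\phi\,dt\Big|\le\|\psi\|_{L^2}\iint D(\omega)\,\|\phi(\cdot,\mu,\omega)\|_{L^2}\,d\mu\,d\omega .$$

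### 1.2 Previous results

Gamba, Li and Nair [3] reconstructed $\eta$ numerically. Sun and Li [2] proved uniqueness from time-resolved singular sources.

Chen, Gamba, Li and Nair [1, Theorems 3.2 and 3.4] concentrate a source at $(t,\mu,\omega)=(0,\mu_0,\omega_0)$ and a test function at the echo time, both with width $\theta$. As $\theta\to0$, the difference of the two measurements tends to

$$c_1\,\xi(\omega_0)\,e^{-2/(\varepsilon\mu_0\ell(\omega_0))}. \tag{2}$$

Their main theorem is the resulting exponential upper bound. It concerns one limiting measurement, so it does not exclude that other measurements determine $\eta$ stably. Read backwards, (2) gives Lipschitz stability with exponent $2/\ell_{\min}$. To my knowledge these are the best previous results for this problem.

There is a related literature on bulk coefficients in radiative transfer. Lai, Li and Uhlmann [5] proved stability with constants $e^{C/\varepsilon}$. Zhao and Zhong [6], and recently Demattè, Felisi, Rüland and Velázquez [7], proved instability estimates. These results concern a different unknown and do not give matching exponential rates.

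### 1.3 New results

**Theorem A (sharp exponent).**

(i) *For every $1\le q\le\infty$, with suprema over admissible pairs $\eta_1\ne\eta_2$,*
$$\lim_{\varepsilon\to0}\varepsilon\log\sup\frac{\|\eta_1-\eta_2\|_q}{\|D\|_q}=\lim_{\varepsilon\to0}\varepsilon\log\sup\frac{\|\eta_1-\eta_2\|_q}{\|S\|_q}=\frac1{\ell_{\min}}.$$

(ii) *Fix $\omega_0\in\Omega$ and $a>0$. Let $\mathcal E_\varepsilon$ be the supremum of $|\xi(\omega_0)|$ over admissible pairs with $\sup D\le e^{-a/\varepsilon}$. If $a>1/\ell(\omega_0)$, then $\mathcal E_\varepsilon\le Ce^{-c/\varepsilon}$. If $a<1/\ell(\omega_0)$, then for small $\varepsilon$ we have $\mathcal E_\varepsilon=\zeta_*(\omega_0)$, the length of the whole admissible range.*

The echo crosses the transducer ballistically twice. One crossing is enough to bring a chosen frequency to the interface, and the response can return by diffusion. The difficulty is that this signal is exponentially smaller than the fully diffusive signal, which also depends on $\eta$. Theorem A follows from the next two estimates.

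**Theorem B (stability from steady data).** *Let $a>a_0>0$. There are $\gamma,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, all admissible pairs, and every $\omega_0$ with $1/\ell(\omega_0)\le a_0$,*
$$|\xi(\omega_0)|\le e^{a/\varepsilon}\big(S(\omega_0)+\|S\|_1\big)+e^{-\gamma/\varepsilon}\|\xi\|_1 .$$

In particular, steady data determine $\eta$ when $\varepsilon$ is small.

**Theorem C (instability for complete data).** *Let $0<\sigma<1/\ell_{\max}$. For each $Z\ge C$ and integer $n\ge0$ there is a subspace $X_{Z,n}\subseteq L^1(C_\omega d\omega)$ of codimension at most $C(Zn)^4$, independent of $\varepsilon$, such that every admissible pair with $\xi\in X_{Z,n}$ satisfies*
$$D(\omega)\le C\varepsilon^{-2}e^{-1/(\varepsilon\ell(\omega))}|\xi(\omega)|+C\big(\varepsilon^{-4}2^{-n}+Z^{-1/4}e^{-2\sigma/\varepsilon}\big)\|\xi\|_1 .$$

The last theorem extends the exponential bound of [1] to all measurements and finds its range of validity. Let $\mathcal N(t)$ be the norm of $\Lambda_{\eta_1}-\Lambda_{\eta_2}$ from sources with the norm $\|\cdot\|_*$ to $L^2(0,t)$.

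**Theorem D (observation time).** *For all admissible pairs and all $t>0$,*
$$\mathcal N(t)\le C\varepsilon^{-4}e^{-c/(t+\varepsilon)}\|\xi\|_\infty .$$
*If $\eta_2\equiv1$ and $\eta_1\le1-\kappa$ with $\kappa>0$, then*
$$\mathcal N(t)\ge\varepsilon^{C}e^{-C/t}\qquad\text{for } t\ge C\varepsilon,\ \varepsilon\le1/C,$$
*where $C$ depends on $\kappa$. Hence a bound $\mathcal N(t_\varepsilon)\le Ce^{-c/\varepsilon}\|\xi\|_\infty$ holds for all admissible pairs as $\varepsilon\to0$ if and only if $t_\varepsilon=O(\varepsilon)$.*

The measurement in [1] has $\|\phi\|_*\|\psi\|_{L^2}\le C$ and takes place at times $O(\varepsilon)$. Theorem D therefore bounds its difference by $Ce^{-c/\varepsilon}\|\xi\|_\infty$ for every $\theta\le\varepsilon$, without a limit.

**Scope.** We determine the exponent, not the subexponential factor. Our upper bound on $\tau_\pm$ is not in Assumption 3.1 of [1], although the proof of Corollary 3.3 there uses one. Without it the upper bound in Theorem D is false, as (2) shows at frequencies where $\ell\approx1/\varepsilon$. We make no claim about Theorems A–C for unbounded $\tau_\pm$.

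The proofs use several classical ideas: Case's dispersion function [8], the flux and $K$-integrals of radiative transfer [9], and the energy method for boundary layers [10]. The dimension count in Section 4 is in the spirit of Mandache [11].

## 2. The transfer function

### 2.1 An integral equation

Put $L=1/\varepsilon$, $L'=L_sL$, $y=(x-1)/\varepsilon\in(-L,L')$ and $\lambda=\mu\ell_\pm$. In each layer let $dp=C_\omega\tau_\pm^{-1}d\mu\,d\omega$, and let $\bar p=\bar p_\pm$ be its total mass. The function $u=\hat f/C_\omega$ solves

$$\lambda\partial_yu+(1+z\tau)u=T,\qquad \bar p\,T=\int u\,dp, \tag{3}$$

with inflow $\varphi=\hat\phi/C_\omega$ at $y=-L$. Here $T$ now denotes the transformed temperature. We write $\|\cdot\|$ for the norm of $L^2(-L,L')$ and $(\cdot,\cdot)$ for its *bilinear* pairing.

For $\mu>0$ put $\lambda_\pm=\mu\ell_\pm$ and $k_\pm=(1+z\tau_\pm)/\lambda_\pm$. On $\{\mu>0\}$ define
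$$d\pi=\mu\nu_-C_\omega\,d\mu\,d\omega=\lambda_-dp_-=r\lambda_+dp_+ .$$
Define two functions of $y$, depending on $(z,\mu,\omega)$:

$$h=\begin{cases}\lambda_-^{-1}e^{-k_-|y|},&y<0,\\-\lambda_+^{-1}e^{-k_+y},&y>0,\end{cases}\qquad b=\mathbf 1_{y<0}\frac{e^{-k_-(L-|y|)}+e^{-k_-(L+|y|)}}{\lambda_-}-\zeta e^{-k_-L}h .$$

Both have norm at most $C\mu^{-1/2}$. Integration along characteristics gives

$$J:=u(0^-,\mu)-u(0^+,-\mu)=\varphi e^{-k_-L}+(h,T).$$

The interface conditions become

$$u(0^-,-\mu)=u(0^-,\mu)-\zeta J,\qquad u(0^+,\mu)=u(0^+,-\mu)+r\zeta J. \tag{4}$$

The terms containing $J$ contribute $-\int\zeta Jh\,d\pi$ to $\int u\,dp$ in both layers. Therefore

$$AT=\int\varphi\,b\,d\pi,\qquad u(-L,-\mu)=\eta e^{-2k_-L}\varphi+(b,T), \tag{5}$$

where $A=\bar p-K$, and $K$ has the symmetric kernel

$$K(z;y,y')=\mathbf 1_{yy'>0}\int_{\mu>0}\frac{e^{-k_\pm|y-y'|}+e^{-k_\pm(|y|+|y'|)}}{\lambda_\pm}\,dp-\int\zeta\,h(y)h(y')\,d\pi .$$

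After collecting terms, the coefficients of the reflected exponentials are $\eta$ and $1-r\zeta$, and that of the transmitted exponential is $\zeta$. All are nonnegative. Hence

$$|K(z;y,y')|\le K(\operatorname{Re}z;y,y')\le K(0;y,y').$$

Put $\beta=\int\lambda_-^{-1}b\,d\pi$. Comparing the formulas shows that $\beta=K(z;\cdot,-L)$.

Each $\mu$-integral in $K$ has the form
$$\int_0^1\mu^{-1}e^{-X/\mu}d\mu=e^{-X}\int_0^\infty\frac{e^{-t}}{X+t}\,dt,\qquad\operatorname{Re}X>0 .$$
Its modulus is at most $C|X|^{-1/4}e^{-\operatorname{Re}X}$, because $|X+t|\ge|X|^{1/4}t^{3/4}$. Let $\chi(y)=y/\ell_{\max}$ for $y<0$ and $\chi(y)=y/\bar\ell$ for $y>0$. We obtain

$$|K(z;y,y')|\le\frac{Ce^{-|\chi(y)-\chi(y')|}}{(1+|z|)^{1/4}|y-y'|^{1/4}},\qquad |\Delta\beta(y)|\le\frac{Ce^{-L/\ell_{\max}-|\chi(y)|}}{(1+|z|)^{1/4}}\|\xi\|_1 . \tag{6}$$

For $0\le\sigma<1/\ell_{\max}$ let $W(y)=e^{\sigma(L+\min(y,0))}$. Direct integration gives

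$$\|Wb\|\le C\mu^{-1/2},\qquad\|W^{-1}h\|\le C\mu^{-1/2}e^{-\sigma L},\qquad|\lambda_-^{-1}e^{-k_-L}|\le Ce^{-\sigma L}. \tag{7}$$

These constants are uniform while $\sigma$ stays away from $1/\ell_{\max}$.

**Lemma 1.** *Let $\eta$ be admissible and $\operatorname{Re}z\ge0$.*

(a) *$\|\bar p^{-1/2}K\bar p^{-1/2}\|\le1-cL^{-2}$. Hence $\|A^{-1}\|\le CL^2$.*

(b) *For fixed $\sigma<1/\ell_{\max}$, $\|WKW^{-1}\|+\|W\beta\|\le C(1+|z|)^{-1/4}$. Hence $\|WA^{-1}W^{-1}\|\le C$ for $|z|\ge C$.*

(c) *There is $c_*\in(0,1]$ such that $\|WA^{-1}W^{-1}\|\le C/s$ whenever $s=\operatorname{Re}z\in(0,1]$ and $\sigma=c_*\sqrt s$.*

*Proof.* For real $z=s\ge0$ we have $\int K(s;y,y')dy'=\int u\,dp$, where $u$ solves the first equation of (3) with $T\equiv1$ and no inflow. The interface conditions are convex combinations, so $0\le u\le(1+s\inf\tau_\pm)^{-1}$.

(a) Take $s=0$. Then $\alpha(y):=\bar p-\int K(0;y,y')dy'=\int(1-u)dp\ge0$. In directions pointing away from the outer face of a layer, $1-u=e^{-\mathrm{dist}/|\lambda|}$, where dist is the distance to that face. So $\alpha\ge c$ within distance one of $-L$ and of $L'$. For real $T$,

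$$(A(0)T,T)=\tfrac12\iint K(0;y,y')|T(y)-T(y')|^2\,dy\,dy'+\int\alpha T^2dy .$$

Cut a layer into $O(L)$ intervals $I_j$ of equal length in $[\frac12,1]$, starting at its outer face. Since $K(0)\ge c$ on $I_j\times I_{j+1}$,
$$\|T\|_{L^2(I_1)}^2+\sum_j\big(\|T\|_{L^2(I_{j+1})}-\|T\|_{L^2(I_j)}\big)^2\le C(A(0)T,T).$$
Telescoping and Cauchy–Schwarz give $\|T\|^2\le CL^2(A(0)T,T)$. The norm of a symmetric operator with nonnegative kernel is the supremum of its quadratic form on the unit sphere. This proves (a) at $z=0$, and kernel domination proves it for all $z$.

(b) Use (6), the bound $W(y)/W(y')\le e^{\sigma\ell_{\max}|\chi(y)-\chi(y')|}$, and Schur's test.

(c) For small $\sigma$, the row-sum bound above and (6) give
$$\int K(s;y,y')\cosh\Big(\log\frac{W(y)}{W(y')}\Big)dy'\le\frac{\bar p}{1+s\inf\tau_\pm}+C\sigma^2 .$$
This is at most $(1-cs)\bar p$ if $c_*$ is small. Symmetrizing in $y,y'$ gives $|(WKW^{-1}T,\bar T)|\le(1-cs)\int\bar p|T|^2$. Hence $\operatorname{Re}(WAW^{-1}T,\bar T)\ge cs\|T\|^2$. ∎

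### 2.2 Reciprocity

Let $v$ be the solution of (3)–(4) with inflow $\varphi=1/\lambda_-$. By (5), its temperature is $\Theta=A^{-1}\beta$, and its outgoing trace is
$$V(\mu,\omega):=v(-L,-\mu,\omega)=\eta\lambda_-^{-1}e^{-2k_-L}+(b,\Theta).$$
For real $z$, the Neumann series shows that $\Theta\ge0$ and $v\ge0$. For a general inflow, (5) and the symmetry of $A$ give

$$\bar p_-T(-L)=\int\big[\varphi+u(-L,-\mu)\big]\lambda_-^{-1}d\pi=\int\varphi\,(\lambda_-^{-1}+V)\,d\pi .$$

This is (1), with

$$H_\eta=\frac{1+\lambda_-V}{\bar p_-\tau_-}. \tag{8}$$

The time-dependent solution is the usual mild solution, summed over the number of collisions. The Laplace transform of that series is the Neumann series for (5). By Lemma 1(a) and Plancherel's theorem, the series for the temperature converges in $L^2(dt\,dy)$ whenever $\|\phi\|_*<\infty$. This justifies (1).

From now on, $J=\lambda_-^{-1}e^{-k_-L}+(h,\Theta)$ is the jump of $v$. We have $\Delta K=\int\xi\,h\otimes h\,d\pi$ and $\Delta b=\xi e^{-k_-L}h$. Subtracting the equations for $\eta_1$ and $\eta_2$ gives the exact identities

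$$A_2\Delta\Theta=R:=\int\xi J_1h\,d\pi,\qquad \Delta V=\xi e^{-k_-L}J_1+(b_2,A_2^{-1}R). \tag{9}$$

By Lemma 1(a) and (8),

$$\|\Theta\|\le CL^2,\qquad|J|\le CL^2\mu^{-1/2},\qquad\|\Delta\Theta\|\le CL^4\|\xi\|_1,\qquad|\Delta H|\asymp\mu|\Delta V|. \tag{10}$$

In particular, $\sup D\le CL^4\|\xi\|_\infty$.

### 2.3 A moment identity

For complex $k$ such that $1+z\tau-k\lambda$ is bounded away from zero, put

$$N(y,k)=\int\frac{\lambda v}{1+z\tau-k\lambda}\,dp,\qquad\Gamma_\pm(k)=\int\frac{dp}{1+z\tau-k\lambda}-\bar p_\pm .$$

Both $v$ and $\lambda\partial_yv$ belong to $L^1(dy\,dp)$. So (3) gives, in each layer,

$$\partial_y\big[e^{ky}N(y,k)\big]=e^{ky}\,\Gamma_\pm(k)\,\Theta(y). \tag{11}$$

Also put $\Phi=\int\lambda v\,dp$ and $M=\int\lambda^2v\,dp$. By (4), $\Phi(0^-)=\Phi(0^+)=\int\zeta J\,d\pi$. When $z=0$, the flux $\Phi$ is therefore constant on $(-L,L')$, and $M'=-\Phi$ in each layer.

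## 3. Proof of Theorem B

We continue the data analytically in $k=1/(\mu\ell(\omega_0))$, from its physical range to $k=0$. There $\xi(\omega_0)$ separates from the diffusive background.

**Lemma 2.** *Let $O$ be an open disc or half-disc, $I\subset O$ a nondegenerate compact real interval, and $E\subset O$ compact. There are $C,c>0$ such that every holomorphic $F$ with $|F|\le1$ on $O$ satisfies $\sup_E|F|\le C(\int_I|F|)^c$.*

*Proof.* Cauchy's estimate bounds $F'$ on $I$, so $\sup_I|F|\le C(\int_I|F|)^{1/2}$. The two-constants theorem [12, §4.3] gives $|F|\le(\sup_I|F|)^{\mathfrak h}$, where $\mathfrak h$ is the harmonic measure of $I$ in $O\setminus I$, extended by $1$ on $I$. This function has a positive lower bound on $E$. ∎

Take $z=0$ and put $d=|\xi(\omega_0)|+\|\xi\|_1$. There is nothing to prove unless

$$S(\omega_0)+\|S\|_1<e^{-aL}d, \tag{12}$$

so assume (12). Call a quantity *moderate* if its modulus is at most $CL^Cd$, and *negligible* if its modulus is at most $Ce^{-cL}d$. It suffices to show that $\xi(\omega_0)$ is negligible. The term $Ce^{-cL}|\xi(\omega_0)|$ can then be absorbed for small $\varepsilon$.

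By Lemma 2, a holomorphic function that is moderate on $O$ and negligible in $L^1(I)$ is negligible on compact subsets of $O$. All sets to which we apply this depend only on $a$, $a_0$ and the materials.

Put $w=v_1-v_2$. At $y=0^\pm$ and $y=L'$, the characteristic formulas, (4) and (10) give
$$|v_j|\le CL^2|\mu|^{-1/2},\qquad|w|\le CL^4|\mu|^{-1/2}\big(|\xi(\omega)|+\|\xi\|_1\big).$$
Thus $\int|w|\,dp$ is moderate at these points. At $y=-L$ we have $\int|\lambda v_j|\,dp\le CL^2$, and $w$ has no inflow. By (8) and (12),

$$\int|\lambda w(-L)|\,dp=\bar p_-\|S\|_1\le Ce^{-aL}d. \tag{13}$$

Fix $a_0<a_1<a_2<a$.

### Step 1. An entire function determined by the data

Let $\rho=\ell_-(\omega_0)/\ell_+(\omega_0)$. Define the entire functions

$$P(k)=ke^{-kL}+k\int_{-L}^0e^{ky}\Theta\,dy,\qquad Q(k)=k\int_0^{L'}e^{-ky}\Theta\,dy,\qquad J(k)=P(k)-Q(\rho k).$$

At frequency $\omega_0$ and $k=1/(\mu\ell(\omega_0))$, we have $P(k)=v(0^-,\mu)$, and $J(k)$ is the jump defined above. Integrating from the interface to the surface and using (4) gives

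$$V+k=e^{-kL}\big[P(k)-P(-k)-\zeta(\omega_0)J(k)\big].$$

Put

$$U(k)=k\big[\Delta P(k)-\Delta P(-k)\big]=2k^2\int_{-L}^0\cosh(ky)\,\Delta\Theta\,dy,$$
$$F(k)=U(k)+\xi(\omega_0)\,kJ_1(k)-\zeta_2(\omega_0)\,k\Delta J(k).$$

Every real $k\ge a_0$ corresponds to some $\mu\in(0,1]$, and there $F(k)=ke^{kL}\Delta V$. Thus $\int_{a_0}^{a_1}|F|\,dk\le Ce^{a_1L}S(\omega_0)$, which is negligible by (12).

### Step 2. $U$ is moderate on $|k|\le a_2$

A direct estimate of $U$ would lose an exponential factor. We avoid that loss by using (13).

At $z=0$, the evenness of $dp$ in $\mu$ gives $\Gamma_\pm(k)=k^2m_\pm(k)$, where
$$m_\pm(k)=\int\frac{\lambda^2}{1-k^2\lambda^2}\,dp .$$
Integrating (11) over each layer gives

$$kP(k)=\frac{N(0^-,k)-e^{-kL}N(-L,k)}{m_-(k)}+k^2e^{-kL},\qquad kQ(k)=\frac{e^{-kL'}N(L',-k)-N(0^+,-k)}{m_+(k)}. \tag{14}$$

Let $|k|=a$ with $k$ not real. Then $|1-k\lambda|\ge|\operatorname{Im}k|/a$. Also
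$$\operatorname{Im}\big(km_-(k)\big)=\operatorname{Im}\int\frac{\lambda\,dp}{1-k\lambda}=\operatorname{Im}k\int\frac{\lambda^2\,dp}{|1-k\lambda|^2},$$
so $|m_-(k)|\ge c|\operatorname{Im}k|$. By (13), (14) and $|e^{-kL}|\le e^{aL}$, the quantity $|\operatorname{Im}k|^2|k\Delta P(k)|$ is moderate.

On this circle $|k^2-a^2|=2a|\operatorname{Im}k|$. Apply the maximum principle to the entire function $(k^2-a^2)^2k\Delta P(k)$. It follows that $k\Delta P(k)$, and hence $U$, is moderate on $|k|\le a_2$.

For $\operatorname{Re}k\ge0$, the exponentials defining $P$ and $Q$ have modulus at most one. By (10), the other two terms of $F$ are moderate on $\{|k|<a_2,\ \operatorname{Re}k>0\}$. Step 1 and Lemma 2 show that **$F$ is negligible on compact subsets of this half-disc.**

### Step 3. Continuation to $k=0$

Choose a constant $k_0\in(0,a_0]$ so small that $|k\lambda|\le\frac12$ and $|\rho k\lambda|\le\frac12$ in both layers for $|k|\le k_0$. On this disc $|m_-(k)|\ge c$ and $|m_+(\rho k)|\ge c$. Therefore

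$$G(k)=\frac{N(0^-,k)}{m_-(k)}+\frac{N(0^+,-\rho k)}{\rho\,m_+(\rho k)}$$

is holomorphic there, and
$$\tilde F=U+\xi(\omega_0)G_1-\zeta_2(\omega_0)\Delta G$$
is moderate there.

By (14), each term of $kJ-G$ contains a factor $e^{-kL}$ or $e^{-\rho kL'}$. The trace bounds then show that $F-\tilde F$ is negligible on $[k_0/4,k_0/2]$. By Step 2, so is $\tilde F$. Lemma 2 on the disc $|k|<k_0$ and Cauchy's estimate show that $\tilde F(0)$ and $\tilde F'(0)$ are negligible.

Since $U(0)=U'(0)=0$, we conclude that

$$|\xi(\omega_0)|\big(|G_1(0)|+|G_1'(0)|\big)\le|\Delta G(0)|+|\Delta G'(0)|+Ce^{-cL}d. \tag{15}$$

Using $N=\Phi+kM+O(k^2)$ and $M'=-\Phi$, we compute

$$G(0)=\Phi\Big(\frac1{m_-(0)}+\frac1{\rho\,m_+(0)}\Big),\qquad G'(0)=\frac{M(-L)-L\Phi}{m_-(0)}-\frac{M(L')+L'\Phi}{m_+(0)}. \tag{16}$$

### Step 4. The left side of (15)

The solution $v_1$ is nonnegative and has no inflow at $L'$. So $\Phi_1\ge0$ and $M_1(L')\le\bar\ell\,\Phi_1$. Its inflow at $-L$ gives $M_1(-L)\ge\int d\pi>0$. By (16), $G_1(0)\ge c\Phi_1$ and $G_1'(0)\ge c-CL\Phi_1$. Hence

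$$|G_1(0)|+|G_1'(0)|\ge c/L. \tag{17}$$

### Step 5. The right side of (15)

By (13), $\Delta\Phi$ and $\Delta M(-L)$ are negligible. By (16), it remains to treat $\Delta M(L')$.

In the substrate write $T=\Delta\Theta$ and $w=w^\sharp+w^\flat$, where $w^\sharp=\mathbf 1_{\mu>0}\,w(0^+)e^{-y/\lambda}$. Then
$$\int|w^\sharp|\,dp\le Be^{-y/\bar\ell},\qquad B:=\int|w(0^+)|\,dp,$$
and $B$ is moderate. The function $w^\flat$ solves $\lambda\partial_yw^\flat+w^\flat=T$ with no inflow at either end. By Young's inequality it lies in $L^2(dy\,dp)$.

Put $E(y)=\int\lambda(w^\flat)^2dp$. Then $E(0)\le0$ and

$$E'=-2\int(w^\flat-T)^2dp+2T\int w^\sharp dp,\qquad E=\int\lambda(w^\flat-T)^2dp+2T\Big(\Delta\Phi-\int\lambda w^\sharp dp\Big).$$

Since $\lambda\le\bar\ell$, these identities give
$$E'+2E/\bar\ell\le C|T|\big(|\Delta\Phi|+Be^{-y/\bar\ell}\big).$$
Integrating and using Cauchy–Schwarz,

$$0\le E(L')\le C\|\Delta\Theta\|\big(|\Delta\Phi|+Be^{-L'/\bar\ell}\big).$$

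The right side is a moderate quantity times a negligible one. Therefore
$$|\Delta M(L')|\le CE(L')^{1/2}+CBe^{-L'/\bar\ell}$$
is negligible.

So the right side of (15) is negligible. By (17), $\xi(\omega_0)$ is negligible. ∎

## 4. Proof of Theorem C

By (10), the first term of $\Delta V$ in (9) contributes at most $CL^2e^{-L/\ell(\omega)}|\xi(\omega)|$ to $|\Delta H|$. It remains to estimate $\mu|(b_2,A_2^{-1}R)|$.

**The case $|z|\ge Z$.** Write $R=\Delta\beta+\int\xi\,(h,\Theta_1)\,h\,d\pi$. Lemma 1(b) gives $\|W\Theta_1\|\le CZ^{-1/4}$. By (6) and (7),
$$\|W^{-1}R\|\le CZ^{-1/4}e^{-2\sigma L}\|\xi\|_1 .$$
By the symmetry of $A_2$,

$$(b_2,A_2^{-1}R)=(WA_2^{-1}b_2,\;W^{-1}R). \tag{18}$$

The first factor has norm at most $C\mu^{-1/2}$, by (7) and Lemma 1(b). This gives the required bound.

**The case $|z|\le Z$.** Regard $z$ and the function $\Theta_1$ as fixed. Then $h$ and $J_1$ depend on $\omega$ only through
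$$\vartheta(\omega)=(1/\ell_-,\,1/\nu_-,\,1/\ell_+,\,1/\nu_+),$$
because $\mu k_\pm=1/\ell_\pm+z/\nu_\pm$. The vector $\vartheta(\omega)$ lies in a fixed compact box in $(0,\infty)^4$, and

$$R=\int_\Omega\xi\,\nu_-C_\omega\,\Psi(\vartheta(\omega))\,d\omega,\qquad\Psi(\vartheta)=\int_0^1\mu J_1h\,d\mu .$$

For complex $\vartheta$ within distance $c/Z$ of the box, $\operatorname{Re}(\mu k_\pm)$ is still bounded below by a positive constant. So $\Psi$ extends to this neighbourhood as a holomorphic $L^2$-valued function with $\|\Psi\|\le CL^2$.

Partition the box into at most $CZ^4$ cells $B_j$, each of diameter at most one third of the radius of that neighbourhood. On each cell, the Taylor polynomial of $\Psi$ at the centre, of degree less than $n$, has error at most $CL^22^{-n}$. This follows from Cauchy's estimates on complex lines through the centre.

Define $X_{Z,n}$ by the conditions

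$$\int_{\vartheta(\omega)\in B_j}\xi\,\nu_-C_\omega\,\vartheta(\omega)^{\mathbf i}\,d\omega=0\qquad\text{for all }j\text{ and all multi-indices }|\mathbf i|<n .$$

There are at most $C(Zn)^4$ conditions, and they do not involve $z$, $\varepsilon$ or $\Theta_1$. For $\xi\in X_{Z,n}$ the Taylor polynomials integrate to zero, so $\|R\|\le CL^22^{-n}\|\xi\|_1$. Lemma 1(a) gives
$$\mu|(b_2,A_2^{-1}R)|\le CL^42^{-n}\|\xi\|_1 .$$
∎

## 5. Proof of Theorem A

**(i)** Let $a>1/\ell_{\min}$. Apply Theorem B with $a_0=1/\ell_{\min}$ and take $L^q$ norms in $\omega_0$. The measure $C_\omega d\omega$ is finite, so the last term can be absorbed for small $\varepsilon$. This gives
$$\|\xi\|_q\le Ce^{a/\varepsilon}\|S\|_q\le Ce^{a/\varepsilon}\|D\|_q .$$

Now let $a<1/\ell_{\min}$, and choose an open interval $I$ on which $1/\ell\ge a$. For given $\varepsilon$, choose $Z$ and $n$ so large that the coefficient of $\|\xi\|_1$ in Theorem C is at most $e^{-a/\varepsilon}$.

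Since $X_{Z,n}$ has finite codimension, it contains a nonzero $\xi\in C_c^\infty(I)$. Take the constant $\eta_2=1-\frac12\inf\zeta_*$, and scale $\xi$ so that $\eta_1=\eta_2+\xi$ is admissible. Then
$$\|S\|_q\le\|D\|_q\le C\varepsilon^{-2}e^{-a/\varepsilon}\|\xi\|_q .$$
Letting $a\to1/\ell_{\min}$ from both sides proves (i).

**(ii)** If $a>1/\ell(\omega_0)$, apply Theorem B with $a_0=1/\ell(\omega_0)$ and an exponent strictly between $a_0$ and $a$.

If $a<1/\ell(\omega_0)$, choose $a'$ strictly between these two numbers. Take $\eta_1\equiv1$ and $\eta_2=1-\zeta_*g$, where $0\le g\le1$ is continuous, $g(\omega_0)=1$, and $1/\ell\ge a'$ on the support of $g$. Theorem C with $n=0$ imposes no condition on $\xi$, and gives
$$\sup D\le C\varepsilon^{-2}e^{-a'/\varepsilon}+C\varepsilon^{-4}\|g\|_1 .$$
For small $\varepsilon$ we can shrink the support of $g$ until this is at most $e^{-a/\varepsilon}$. Since $\xi(\omega_0)=\zeta_*(\omega_0)$, the claim follows. ∎

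A smoothness bound on $\eta$ does not remove the exponential instability.

**Corollary E.** *Let $I\subset\Omega$ be a nondegenerate compact interval, $m\ge1$ an integer, and $0<a<\min(\min_I1/\ell,\ 2/\ell_{\max})$. For small $\varepsilon$ and $e^{-a/\varepsilon}\le\delta\le\varepsilon$, there is an admissible pair with $\eta_2$ constant, $\xi\in C_c^\infty(I)$ and*
$$\|\xi\|_{C^m}\le1,\qquad\sup D\le\delta,\qquad\|\xi\|_\infty\ge c|\log\delta|^{-4m}.$$

*Proof.* Fix $\sigma\in(a/2,1/\ell_{\max})$ and a value of $Z$ allowed in Theorem C. Take $n=\lceil6\log_2(1/\delta)\rceil$. Choose an integer $n'\asymp n^4$ larger than the codimension of $X_{Z,n}$.

Place in $I$ a family of $n'$ disjoint copies of a fixed smooth bump, each rescaled to width comparable to $1/n'$. Some nonzero linear combination $\xi$ lies in $X_{Z,n}$. Normalize its largest coefficient to have modulus $c(n')^{-m}$, and take $\eta_2$ as in (i). For small $\varepsilon$, each of the three terms in Theorem C is at most $\delta/3$. ∎

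## 6. Proof of Theorem D

### Upper bound

Let $s=\operatorname{Re}z\in(0,1]$ and $\sigma=c_*\sqrt s$. By (7) and Lemma 1(c),
$$\|W\Theta_1\|\le Cs^{-1},\qquad|J_1|\le Cs^{-1}\mu^{-1/2}e^{-\sigma L},\qquad\|W^{-1}R\|\le Cs^{-1}e^{-2\sigma L}\|\xi\|_1 .$$
Then (9) and (18) give $|\Delta H|\le Cs^{-2}e^{-2\sigma L}\|\xi\|_\infty$. Plancherel's theorem on the line $\operatorname{Re}z=s$ gives

$$\mathcal N(t)\le Cs^{-2}\exp\big(stL^2-2c_*\sqrt s\,L\big)\|\xi\|_\infty .$$

For $t\le1$ take $\sqrt s=c_*\varepsilon/(t+\varepsilon)$. The exponent is then at most $-c_*^2/(t+\varepsilon)$, and $s^{-2}\le CL^4$. For $t\ge1$ use $\mathcal N(t)\le\sup D\le CL^4\|\xi\|_\infty$.

### Lower bound

Let $\zeta_2\equiv0$ and $\zeta_1\ge\kappa$. We first show that, for some $s_0=s_0(\kappa)\in(0,1]$,

$$\delta(s):=\iint|\Delta H(s,\mu,\omega)|\,C_\omega\,d\mu\,d\omega\ge cs\,e^{-C\sqrt sL},\qquad0<s\le s_0. \tag{19}$$

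Take $z=s$. For real $k=O(\sqrt s)$,
$$\Gamma_\pm(k)=-s\int\tau\,dp+k^2\int\lambda^2dp+O(s^2).$$
So the even function $\Gamma_\pm$ has a positive zero $\alpha_\pm\asymp\sqrt s$. By (11), $e^{ky}N(y,k)$ is constant in the corresponding layer for $k=\alpha_\pm$ and for $k=-\alpha_\pm$.

Put $B=\int\big[v_1(0^-,\mu)+v_1(0^+,-\mu)\big]d\pi$. The interface conditions give $\int|\lambda|v_1(0^\pm)\,dp\le CB$.

The functions $\mu v_1(0^-,\mu)$ and $\mu v_1(0^+,-\mu)$ are positive superpositions of functions $e^{-X/\mu}$ with $X>0$. They are therefore nondecreasing in $\mu$. Any nondecreasing $g$ satisfies $\int_0^1\mu g\,d\mu\ge\frac12\int_0^1g\,d\mu$. Together with $v_1(0^+,\mu)\ge r\kappa\,v_1(0^-,\mu)$, this gives $M_1(0^+)\ge cB$.

There is no inflow at $L'$, so
$$0\le e^{-\alpha_+L'}N_1(L',-\alpha_+)=N_1(0^+,-\alpha_+)=\Phi_1(0)-\alpha_+M_1(0^+)+O(sB).$$
For small $s_0$ it follows that $\Phi_1(0)\ge c\sqrt sB$, and hence
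$$N_1(0^-,\alpha_-)+N_1(0^-,-\alpha_-)=2\Phi_1(0)+O(sB)\ge c\sqrt sB .$$
The same sum vanishes for $v_2$, because $v_2(0^-)$ is even in $\mu$. Transporting the difference to $y=-L$ by (11), and using (8), gives
$$c\sqrt sB\le Ce^{\alpha_-L}\delta(s).$$

On the other hand, positivity and the inflow $1/\lambda_-$ give
$$c\sqrt s\le\int\frac{2\alpha_-\lambda^2v_1(-L)}{(1+s\tau)^2-\alpha_-^2\lambda^2}\,dp=N_1(-L,\alpha_-)-N_1(-L,-\alpha_-)\le Ce^{\alpha_-L}B .$$
The last two estimates prove (19).

Now take $\phi=C_\omega\,\operatorname{sgn}\Delta H(s,\mu,\omega)$ for times in $[0,\varepsilon^2]$, and $\phi=0$ afterwards. Then $\|\phi\|_*\le C\varepsilon$. Let $g=(\Lambda_{\eta_1}-\Lambda_{\eta_2})\phi$. By (1), $\hat g(s)\ge c\varepsilon^2\delta(s)$.

Split the integral $\hat g(s)$ at time $t$. Cauchy–Schwarz and $\sup D\le CL^4$ give
$$\hat g(s)\le C\varepsilon^2s^{-1/2}\big(\mathcal N(t)+L^4e^{-stL^2}\big).$$
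With $Y=\sqrt sL\ge1$, estimate (19) therefore yields

$$\mathcal N(t)\ge cL^{-3}e^{-CY}-CL^4e^{-tY^2}.$$

Choose $Y=C_0(1/t+\log L)$ with $C_0$ large. Then $tY^2\ge C_0Y$, and the second term is at most half of the first. The condition $s\le s_0$ holds when $t\ge C\varepsilon$ and $\varepsilon$ is small. Hence $\mathcal N(t)\ge\varepsilon^Ce^{-C/t}$.

Finally, if $t_\varepsilon=O(\varepsilon)$, the upper bound is at most $Ce^{-c/\varepsilon}\|\xi\|_\infty$. If $t_\varepsilon/\varepsilon\to\infty$ along a sequence, the lower bound is $e^{-o(1/\varepsilon)}$ along that sequence. ∎

## References

1. P. Chen, I. M. Gamba, Q. Li, A. Nair, *Stability of the reconstruction of the heat reflection coefficient in the phonon transport equation*, arXiv:2512.24394.
2. W. Sun, Q. Li, *Unique reconstruction of the heat-reflection indices at solid interfaces*, SIAM J. Math. Anal. (2022).
3. I. M. Gamba, Q. Li, A. Nair, *Reconstructing the thermal phonon transmission coefficient at solid interfaces in the phonon transport equation*, SIAM J. Appl. Math. (2022).
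4. C. Hua, X. Chen, N. K. Ravichandran, A. J. Minnich, *Experimental metrology to obtain thermal phonon transmission coefficients at solid interfaces*, Phys. Rev. B 95 (2017), 205423.
5. R.-Y. Lai, Q. Li, G. Uhlmann, *Inverse problems for the stationary transport equation in the diffusion scaling*, arXiv:1808.02071.
6. H. Zhao, Y. Zhong, *Instability of an inverse problem for the stationary radiative transport near the diffusion limit*, arXiv:1809.01790.
7. E. Demattè, A. Felisi, A. Rüland, J. J. L. Velázquez, *Instability estimates for the recovery of absorption in the diffusive regime of radiative transfer*, arXiv:2605.20899.
8. K. M. Case, *Elementary solutions of the transport equation and their applications*, Ann. Physics 9 (1960).
9. S. Chandrasekhar, *Radiative Transfer*, Dover, 1960.
10. C. Bardos, R. Santos, R. Sentis, *Diffusion approximation and computation of the critical size*, Trans. Amer. Math. Soc. 284 (1984).
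11. N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001).
12. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
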